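\documentclass{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dl}{\boldsymbol{\delta}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\jet}{jet}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\st}{st}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\title{An unbounded exponent for the $k$-variate Elekes--R\'onyai theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a real polynomial $f(x_1,\ldots,x_k)$ and $n$-element sets $A_1,\ldots,A_k\subset\RR$. Jahn and Raz attached to $f$ an integer $r$, its \emph{rank}, and showed that the image $f(A_1,\ldots,A_k)$ has $\Omega(n^{\frac{5r-4}{2r}-\eps})$ elements. This exponent is always below $5/2$.

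We prove that, for every $\eps>0$,
$$
|f(A_1,\ldots,A_k)|=\Omega\left(n^{\phi(r)-\eps}\right),\qquad
\phi(r)=\min_{t=1,2,\ldots}\left(\frac rt+\frac{t-1}{2}\right)\ge\sqrt{2r}-\frac12 .
$$
The new exponent is larger for every $r\ge3$, and it tends to infinity with $r$. The bound holds even when one variable is fixed at a suitable value, and in that form the exponent is optimal for $r=2,3$. It follows from an essentially sharp bound on the size of a family of bounded-degree polynomials that takes few values at each of $n$ points.

As an application, we improve the lower bound on the number of distinct volumes of simplices with vertices on the moment curve.
\end{abstract}

\section{Introduction}

A number of questions about distances, directions and volumes come down to estimating the size of the set
$$
f(A_1,\ldots,A_k)=\{f(a_1,\ldots,a_k)\mid a_i\in A_i\},
$$
where $f$ is a real polynomial and $A_1,\ldots,A_k\subset\RR$ have $n$ elements each. For $k=2$, Elekes and R\'onyai~\cite{EleRon} showed that this size is superlinear in $n$, except when $f$ equals $h(p(x)+q(y))$ or $h(p(x)q(y))$ for univariate polynomials $h,p,q$. Raz, Sharir and Solymosi~\cite{RSS} obtained the bound $\Omega(n^{4/3})$, and Solymosi and Zahl~\cite{SolZah} obtained $\Omega(n^{3/2})$. Pohoata~\cite{Poh} has recently disproved the conjectured bound $n^{2-o(1)}$.

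For $k\ge3$, the bound $\Omega(n^{3/2})$ is due to Raz, Sharir and de Zeeuw~\cite{RSZ} and to Raz and Shem-Tov~\cite{RazShe}. It applies when $f$ involves all of its variables and has neither of the two analogous exceptional forms. Extra variables alone do not give a better exponent, since several of them may enter $f$ only through their sum. Jahn and Raz~\cite{JahRaz} measured the number of variables that matter as follows. Expand
$$
f=\sum_{i}\alpha_i(x_2,\ldots,x_k)\,x_1^i ,
$$
and let $\rank_{x_1}(f)$ be the rank, at a generic point, of the matrix $(\partial\alpha_i/\partial x_j)_{i,j}$. The same can be done with any variable in place of $x_1$, and $\rank(f)$ is the largest of the resulting $k$ numbers.

\begin{thm}[{\bf Jahn--Raz~\cite{JahRaz}}]\label{thm:JR}
If $\rank(f)=r\ge2$, then $|f(A_1,\ldots,A_k)|=\Omega\big(n^{\frac{5r-4}{2r}-\eps}\big)$ for every $\eps>0$.
\end{thm}

This exponent stays below $5/2$ however large the rank is. The limitation comes from the incidence bound of Sharir and Zahl~\cite{ShaZah}, which is proved by cutting curves into pseudo-segments. (The recent preprint~\cite{Cut} reduces the number of cuts for circles and parabolas. Parabolas arise when $f$ is quadratic in the distinguished variable, which forces $r\le3$.) Arbitrarily large exponents are known for specially constructed polynomials; see, for example, Garaev and Konyagin~\cite{GarKon}.

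\paragraph{Our results.}
We show that large rank is by itself enough to force a large exponent. Put
$$
\phi(r):=\min_{t=1,2,\ldots}\left(\frac rt+\frac{t-1}2\right).
$$

\begin{thm}\label{mainthm}
Let $f\in\RR[x_1,\ldots,x_k]$ have rank $r\ge2$, and number the variables so that $\rank_{x_1}(f)=r$. Let $\eps>0$, and let $A_1,\ldots,A_k\subset\RR$ have $n$ elements each. Then there is $a\in A_1$ such that
$$
|f(A_1,\ldots,A_k)|\ \ge\ |f(\{a\},A_2,\ldots,A_k)|=\Omega\left(n^{\phi(r)-\eps}\right).
$$
The implied constant depends only on $\deg(f)$ and $\eps$.
\end{thm}

By the AM--GM inequality, $\phi(r)\ge\sqrt{2r}-1/2$. The two theorems give the same exponent for $r=2$, and Theorem~\ref{mainthm} gives a larger one for every $r\ge3$:
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccccc}
r&2&3&4&5&6&10&r\to\infty\\ \hline
(5r-4)/(2r)&3/2&11/6&2&21/10&13/6&23/10&\to5/2\\
\phi(r)&3/2&2&7/3&8/3&3&4&\sim\sqrt{2r}
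\end{array}
$$

\begin{exmp}
The polynomial $f=x_2+x_3x_1+\cdots+x_{r+1}x_1^{r-1}$ has $\rank_{x_1}(f)=r$. Take $A_2=\cdots=A_{r+1}=\{1,\ldots,n\}$, and let $A_1$ consist of $n$ fractions $u/v$ with positive integers $u,v=O(\sqrt n)$. For $x_1=u/v$, every value of $v^{r-1}f$ is an integer of size $O(n^{(r+1)/2})$. So, for $r=2,3$, the exponent $\phi(r)$ is optimal in the bound with $x_1$ fixed. We do not claim optimality for $r\ge4$, or for the full image.
\end{exmp}

We deduce Theorem~\ref{mainthm} from a statement about arbitrary families of polynomials. Let $\PP_d$ be the space of real univariate polynomials of degree at most $d$. For $\Gamma\subset\PP_d$ and $a\in\RR$, write $\Gamma(a)=\{\gamma(a)\mid\gamma\in\Gamma\}$. Put
$$
\psi_d(\beta):=\sum_{i=0}^d\max\{\beta-i,0\}.
$$

\begin{thm}\label{thm:count}
Let $d\ge1$ and $\beta,\eps>0$. Let $A\subset\RR$ have $n>d$ elements, and let $\Gamma\subset\PP_d$ satisfy $|\Gamma(a)|\le n^\beta$ for all $a\in A$. Then
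$$
|\Gamma|=O\left(n^{\psi_d(\beta)+\eps}\right),
$$
with a constant depending only on $d$, $\beta$ and $\eps$.
\end{thm}

\begin{exmp}
The exponent $\psi_d(\beta)$ is optimal for all $d$ and $\beta$, by the lattice construction of Elekes~\cite{Ele}. Take $A=\{1,\ldots,n\}$, and let $\Gamma$ consist of the polynomials $\sum_{i\le d}c_ix^i$ with integer coefficients $0\le c_i<n^{\beta-i}/(2d+2)$. Then $|\Gamma(a)|\le n^\beta$ on $A$, and $|\Gamma|=\Omega(n^{\psi_d(\beta)})$.
\end{exmp}

Our last result concerns the moment curve $\{(x,x^2,\ldots,x^d)\mid x\in\RR\}$. For a finite subset $P$ of this curve, let $\Delta(P)$ be the set of volumes of the $d$-simplices with vertices in $P$. The following was proved in~\cite{JahRaz} with $(5d-4)/(2d)$ in place of $\phi(d)$.

\begin{thm}\label{thm:app}
Every set $P$ of $n>d$ points on the moment curve in $\RR^d$ satisfies $|\Delta(P)|=\Omega(n^{\phi(d)-\eps})$ for every $\eps>0$, with a constant depending only on $d$ and $\eps$.
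\end{thm}

The idea behind Theorem~\ref{thm:count} is that $i$ values of a polynomial, taken in an interval of relative length $\tau$, predict one more value there with relative error $\tau^i$. This is familiar from the counting of lattice points on curves~\cite{BomPil}, and the use of nearby points in Elekes--R\'onyai problems appears in~\cite{SolZah}. For arbitrary sets the prediction could be useless, because a very short interval may contain most of $\Gamma(a)$. We show that, at the scales where many polynomials share a value, $\Gamma(a)$ is no more clustered than $A$.

That step is modelled on Zahl's work~\cite{Zah} on higher order tangencies and restricted projections, from which we take the idea of applying polynomial partitioning to jets; see also~\cite{ShaZah}. The estimates of~\cite{Zah} lose a small power of the metric scale, and here that scale is not bounded in terms of $n$. We therefore prove a tangency estimate without such a loss. The passage from single scales to a global bound is in the spirit of~\cite{HocShm,KelShm}. We keep track of cardinalities with Hrushovski's coarse dimension~\cite{Hru}, as Bays and Breuillard~\cite{BayBre} do for Elekes--Szab\'o problems. As a result, our implied constants are not explicit.

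\paragraph{Organization of the paper.}
Section~\ref{sec:pre} collects the tools. Section~\ref{sec:special} treats Theorem~\ref{thm:count} for lacunary sets $A$. For the remaining sets, Section~\ref{sec:tan} gives the tangency estimate and Section~\ref{sec:diff} turns it into a differential inequality. Theorems~\ref{thm:count} and~\ref{mainthm} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:app} in Section~\ref{sec:app}.

\section{Polynomial partitioning, interpolation and coarse dimension}\label{sec:pre}

We write $\ell(I)$ for the length of an interval $I$, and $\|g\|_I$ for the maximum of $|g|$ on $I$. For $\gamma\in\PP_d$ and $1\le t\le d$, put $\jet_t\gamma=(\gamma,\gamma^{(1)},\ldots,\gamma^{(t-1)})$. (Primes will never denote derivatives.) The \emph{$t$-lift} of $\gamma$ is the curve $\{(x,\jet_t\gamma(x))\mid x\in\RR\}\subset\RR^{t+1}$. We need the following case of Guth's partitioning theorem for varieties.

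\begin{thm}[{\bf Guth~\cite{Guth}}]\label{thm:guth}
Let $X\subset\PP_d$ be finite, $1\le t\le d$, and $E\ge1$. There is a nonzero polynomial $\Psi$ on $\RR^{t+1}$, of degree at most $E$, such that each connected component of $\{\Psi\ne0\}$ meets the $t$-lifts of at most $C_dE^{-t}|X|$ elements of $X$. Here $C_d$ depends only on $d$.
\end{thm}

The next lemma is Newton interpolation with the nodes in Leja's order.

\begin{lem}\label{lem:interp}
Let $I'\subset I$ be intervals, let $\tau=\ell(I')/\ell(I)$, and let $t\le d+1$. Any $t+1$ distinct points of $I'$ can be ordered as $a_0,\ldots,a_t$ so that, for all $g\in\PP_d$ and $i\le t$,
$$
|g(a_i)|=O_d\Big(\tau^i\|g\|_I+\sum_{l<i}|g(a_l)|\Big).
$$
For $i=d+1$ the first term can be omitted.
\end{lem}

\begin{proof}
Put $\pi_i(x)=\prod_{l<i}(x-a_l)$, and choose $a_i$ to maximize $|\pi_i|$ among the remaining points. Newton's formula reads $g(a_i)=\sum_{l\le i}c_l\pi_l(a_i)$, where $c_l$ is the divided difference of $g$ at $a_0,\ldots,a_l$. Since $|\pi_l(a_i)|\le|\pi_l(a_l)|$ for $l\le i$, induction gives $|c_l\pi_l(a_l)|\le2^l\max_{m\le l}|g(a_m)|$. This bounds the terms with $l<i$. For the last term, we have $|\pi_i(a_i)|\le\ell(I')^i$ and $|c_i|\le\|g^{(i)}\|_I=O_d(\ell(I)^{-i}\|g\|_I)$. Finally, $c_{d+1}=0$.
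\end{proof}

\paragraph{Passing to an ultrapower.}
Suppose that Theorem~\ref{thm:count} fails for some $d,\beta,\eps$. Then there are pairs $(A_\nu,\Gamma_\nu)$, $\nu=1,2,\ldots$, that satisfy its hypotheses and have $|\Gamma_\nu|\ge\nu|A_\nu|^{\psi_d(\beta)+\eps}$. Interpolation gives $|\Gamma_\nu|\le|A_\nu|^{(d+1)\beta}$, so $|A_\nu|\to\infty$.

Equip the set-theoretic universe $V_{\omega+\omega}$, which contains all the objects we use, with the membership relation and a well-ordering. Take its ultrapower along a nonprincipal ultrafilter on $\mathbb N$. Let $A$ and $\Gamma$ be the classes of the two sequences, add them to the language as constants, and put $n=|A|$. With $\st$ denoting the standard part, the number
$$
\rho:=\st(\log|\Gamma|/\log n)
$$
is finite and larger than $\psi_d(\beta)$. We will reach a contradiction by proving that
\begin{equation}\label{goal}
\rho\le\psi_d(\beta).
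\end{equation}

Through the end of Section~\ref{sec:diff}, numbers, polynomials and finite sets are understood in the ultrapower. Ordinary statements, such as Theorem~\ref{thm:guth} and Lemma~\ref{lem:interp}, apply to them by \L o\'s's theorem. Exponents of $n$ and implied constants are standard, and $x\lesssim y$ means $x\le Ky$ for some standard $K$. The well-ordering lets us make all choices in a construction definably.

For an element $x$ and a countable set $C$ of parameters, the \emph{coarse dimension} of $x$ over $C$ is
$$
\dl(x/C)=\inf\big\{\st(\log|X|/\log n)\ \big|\ X\text{ is finite and definable over }C,\ x\in X\big\}.
$$
It behaves like conditional entropy, measured in units of $\log n$. Juxtaposition denotes tuples and unions, and $\dl(x)=\dl(x/\emptyset)$. All dimensions below are finite. A \emph{copy} of $x$ over $C$ is an element that satisfies the same formulas over $C$ as $x$ does.

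We use the following facts from~\cite{Hru} and \cite[Section 2.1]{BayBre}. They apply because the language is countable, the ultrapower is $\aleph_1$-saturated, and cardinality is definable.
\begin{itemize}
\item[(D1)] $\dl(xy/C)=\dl(x/C)+\dl(y/xC)$. Also, $\dl(x/C)$ is the infimum of $\dl(x/C_0)$ over the subsets $C_0\subset C$ of standard finite size.
\item[(D2)] A nonempty finite set $X$ definable over $C$ contains an element $x$ with $\dl(x/C)=\st(\log|X|/\log n)$. For any $x$, $C$ and standard $M$, there are copies $x_1=x,x_2,\ldots,x_M$ of $x$ over $C$ with $\dl(x_1\cdots x_M/C)=M\dl(x/C)$.
\item[(D3)] If $x'$ is a copy of $x$ over $C$ and $D'$ is countable, then there is $D$ such that $(x,D)$ and $(x',D')$ satisfy the same formulas over $C$. Corresponding dimensions are then equal.
\end{itemize}
Copies satisfying the equality in (D2) are called \emph{independent}. By \emph{an independent copy} $x'$ of $x$ we mean that $x,x'$ are independent. From (D1) we get the symmetry
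\begin{equation}\label{sym}
\dl(x/yC)=\dl(x/C)\iff\dl(y/xC)=\dl(y/C).
\end{equation}
We say that $C$ \emph{determines} $x$ if $\dl(x/C)=0$. This holds, for instance, if $C$ confines $x$ to a definable set of size $O(\log n)$. By (D1), the relation is transitive, and adjoining to $C$ an element that it determines changes no dimension over $C$.

\begin{lem}\label{lem:common}
Let $x'$ be an independent copy of $x$ over $C$. If each of $xC$ and $x'C$ determines $y$, then $C$ determines $y$.
\end{lem}

\begin{proof}
We have $\dl(x/C)=\dl(x/x'C)=\dl(x/x'yC)\le\dl(x/yC)=\dl(x/C)-\dl(y/C)$.
\end{proof}

\begin{lem}\label{lem:sep}
Let $S\subset\RR$ be definable without parameters, with $|S|\le n^{O(1)}$, and let $x\le x'$ be elements of $S$. There is $W\in[x,x']$ that is determined by each single $y\in[x,x']$.
\end{lem}

\begin{proof}
Number the elements of $S$ by $1,\ldots,|S|$ in increasing order. Let $W\in S\cap[x,x']$ have index divisible by the largest power of two, say $2^u$. No other index in this range is divisible by $2^u$, since one of any two consecutive multiples of $2^u$ is a multiple of $2^{u+1}$. So, among the elements of $S$ with index divisible by $2^u$, the element $W$ is either the last one that is $\le y$ or the first one that is $\ge y$. Given $y$, this leaves $O(\log n)$ possibilities.
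\end{proof}

\section{A special case}\label{sec:special}

Let $\Lambda$ be the maximum, over $\xi\in\RR$, of the number of distinct integers $\lfloor\log_2|a-\xi|\rfloor$ with $a\in A\setminus\{\xi\}$. We call $A$ \emph{lacunary} if $\st(\log\Lambda/\log n)>0$. Since $\beta\le\psi_d(\beta)$, the following proposition gives \eqref{goal} for such sets.

\begin{prop}\label{prop:lac}
If $A$ is lacunary, then $\rho\le\beta$.
\end{prop}

\begin{proof}
Put $\theta=\st(\log\Lambda/\log n)$. Choose, definably, a point $\xi$ and a set $A'\subset A\setminus\{\xi\}$ of size $\Lambda$ on which $\lfloor\log_2|a-\xi|\rfloor$ is injective. Take $\gamma\in\Gamma$ with $\dl(\gamma)=\rho$, and $a\in A'$ with $\dl(a/\gamma)=\theta$. Then $\dl(\gamma/a)=\rho$ by \eqref{sym}. Put $z=\gamma(a)$.

Call an element \emph{shared} if it is determined both by $\gamma$ and by $az$. A pair of shared elements is shared, and shared elements have dimension at most $\rho$. Choose a shared $c$ whose dimension is within $\theta/2$ of the supremum. Then
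\begin{equation}\label{shared}
\dl(u/c)\le\theta/2\quad\text{for every shared }u.
\end{equation}
Let $\gamma'$ be an independent copy of $\gamma$ over $azc$. It suffices to show that $\gamma'=\gamma$. Indeed, $az$ then determines $\gamma$, and so $\rho=\dl(\gamma/a)\le\dl(z/a)\le\beta$.

Suppose that $g=\gamma-\gamma'=\sum_ig_i(x-\xi)^i$ is nonzero. As $g(a)=0$, the two largest of the numbers $|g_i||a-\xi|^i$ are nonzero and within a factor $d$ of each other. Let $i\ne l$ be their indices, and put $u=\lfloor\log_2|g_i|\rfloor$ and $v=\lfloor\log_2|g_l|\rfloor$. Then
$$
(l-i)\log_2|a-\xi|=u-v+O(1),
$$
so any two of $a,u,v$ determine the third.

Let $\gamma_i$ and $\gamma_i'$ be the coefficients of $(x-\xi)^i$ in $\gamma$ and $\gamma'$. Lemma~\ref{lem:sep} gives a number $W$ between them that is determined by each. One of $|\gamma_i-W|$ and $|\gamma'_i-W|$ lies in $[|g_i|/2,|g_i|]$. Hence $u$ is determined by $\gamma$ or by $\gamma'$, and the same holds for $v$. Neither $\gamma$ nor $\gamma'$ determines $a$. So, after exchanging $i$ and $l$ if necessary, $\gamma$ determines $u$ and $\gamma'$ determines $v$.

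Now $\gamma'a$ determines $u$, so $u$ is shared, by Lemma~\ref{lem:common}. Moreover, $\gamma'$ determines $c$, and $\gamma'u$ determines $a$. Therefore
$$
\theta=\dl(a/\gamma')\le\dl(u/\gamma')\le\dl(u/c),
$$
contrary to \eqref{shared}.
\end{proof}

\section{Tangencies between polynomial curves}\label{sec:tan}

In this section and the next we assume that $A$ is not lacunary.

Let $X\subset\RR$ be finite and let $s\ge0$ be a standard rational. Split $X$ into a left and a right half, as evenly as possible. Repeat on each part, leaving singletons alone, for a total of $\lfloor s\log_2n\rfloor$ rounds. The convex hulls of the parts are the \emph{$s$-blocks} of $X$. They are pairwise disjoint, and for $s'\ge s$ each of them contains at most $2n^{s'-s}$ of the $s'$-blocks. For $s<1$, an $s$-block of $A$ contains $\Theta(n^{1-s})$ points of $A$.

Given $a\in A$, let $I(s)$ be the $s$-block of $A$ that contains $a$. We say that $a$ is \emph{$s$-generic over $C$} if $\dl(a/I(s)C)$ has its largest possible value, $1-s$. Since $\dl(I(s')/I(s))\le s'-s$, the point $a$ is then also $s'$-generic over $C$ for $s\le s'<1$.

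\begin{lem}\label{lem:far}
Let $s<s'<1$, and let $a$ be $s$-generic over $C$.
\begin{itemize}
\item[(i)] If $Z\subset\CC$ is definable over $C$ and $|Z|\lesssim n^\theta$ with $\theta<s'-s$, then $\dist(a,Z)>K\ell(I(s'))$ for every standard $K$.
\item[(ii)] If $g\in\PP_d$ is definable over $C$, then $\|g\|_{I(s')}\le2|g(a)|$.
\end{itemize}
\end{lem}

\begin{proof}
We may take $K$ to be a positive integer. Let $\xi$ be the real part of a point of $Z$, and consider the $s'$-blocks $I$ of $A$ with $\dist(\xi,I)\le K\ell(I)$. Suppose that the distance from $\xi$ to the farther endpoint of $I$ lies in $[2^u,2^{u+1})$. Then $\ell(I)\ge2^u/(K+1)$ and $I\subset[\xi-2^{u+1},\xi+2^{u+1}]$. So each integer $u$ accounts for at most $4(K+1)$ blocks, and there are at most $4(K+1)\Lambda$ blocks in all.

The points of $A$ that violate the inequality in (i) thus form a set of size $O(\Lambda n^{\theta+1-s'})$, definable over $C$. As $\theta+1-s'<1-s$ and $A$ is not lacunary, this set does not contain $a$.

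For (ii), assume $g\ne0$, apply (i) to the roots $\zeta$ of $g$, and use the inequality
\begin{equation}\label{roots}
\|g\|_I\le|g(a)|\prod_\zeta\Big(1+\frac{\ell(I)}{|a-\zeta|}\Big).
\end{equation}
It holds whenever $a\in I$ and $g(a)\ne0$, with roots counted with multiplicity.
\end{proof}

Let $\Psi(x,y_0,\ldots,y_{t-1})$ be a polynomial and let $\gamma\in\PP_d$. Consider the univariate polynomials $(\partial_y^\alpha\Psi)(x,\jet_t\gamma(x))$, over all multi-indices $\alpha$, including $\alpha=0$. Let $Z(\Psi,\gamma)$ be the set of complex roots of those that are not identically zero. Its size is bounded in terms of $d$ and $\deg\Psi$. The next lemma says that, away from these points, $\Psi$ cannot separate the lifts of two nearly tangent curves.

\begin{lem}\label{lem:lens}
For standard $1\le t\le d$ and $E$, there is a standard $K$ with the following property. Let $\Psi\ne0$ have degree at most $E$, let $\gamma\ne\gamma'$ be in $\PP_d$, and let $a\in\RR$ and $\sigma>0$. Suppose that $\gamma'-\gamma$ has at least $t$ complex roots, counted with multiplicity, within distance $\sigma$ of $a$, and that
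$$
\dist\big(a,Z(\Psi,\gamma)\cup Z(\Psi,\gamma')\big)>K\sigma .
$$
Then $(a,\jet_t\gamma(a))$ and $(a,\jet_t\gamma'(a))$ lie in one connected component of $\{\Psi\ne0\}$.
\end{lem}

\begin{proof}
It suffices to prove this over the ordinary real numbers. Suppose that there is a sequence of counterexamples with $K\to\infty$. For each of them put $x=a+\sigma\xi$ and
$$
G(\xi)=\mu^{-1}(\gamma'-\gamma)(x),\qquad
P(\xi,w)=\kappa\,\Psi\big(x,\jet_t\gamma(x)+Dw\big),\qquad
D=\operatorname{diag}(\mu\sigma^{-i})_{i=0}^{t-1}.
$$
Here $\mu,\kappa>0$ are chosen so that the coefficient vectors of the nonzero polynomials $G$ and $P$ have norm one. Observe that
$$
P\big(\xi,w+\jet_tG(\xi)\big)=\kappa\,\Psi\big(x,\jet_t\gamma'(x)+Dw\big).
$$
By Taylor's formula, the coefficient of each monomial $w^\alpha$ in $P(\xi,w)$, and in $P(\xi,w+\jet_tG(\xi))$, is a polynomial in $\xi$ that either is zero or has no complex root with $|\xi|\le K$.

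Pass to a subsequence along which $G\to G_\infty\ne0$ and $P\to P_\infty\ne0$. By Hurwitz's theorem, the limits of all those coefficients are constants. Thus $P_\infty=P_\infty(w)$, and $P_\infty(w+\jet_tG_\infty(\xi))$ does not depend on $\xi$. Differentiating in $\xi$, and then translating $w$, gives
$$
\sum_{i=0}^{t-1}\frac{\partial P_\infty}{\partial w_i}(w)\,G_\infty^{(i+1)}(\xi)=0\qquad\text{for all }w,\xi .
$$
The polynomial $G_\infty$ has at least $t$ roots in the closed unit disc, so its degree is at least $t$. Its first $t$ derivatives are therefore linearly independent, and $P_\infty$ is a nonzero constant. Hence, far enough along the sequence, $P(0,\cdot)$ has no zero on the segment from $0$ to $\jet_tG(0)$. This means that $\Psi$ has no zero on the segment joining the two points in the statement, a contradiction.
\end{proof}

We now show that two curves that are nearly tangent at a generic point carry a definite amount of information about each other.

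\begin{prop}\label{prop:tan}
Let $\gamma\ne\gamma'$ be in $\Gamma$, and let $a\in A$ be $s$-generic over $\gamma C$ and also over $\gamma'C$. Let $\zeta_1,\ldots,\zeta_e$ be roots of $\gamma-\gamma'$, each listed at most as often as its multiplicity. Suppose that $|\zeta_i-a|\le\ell(I(s+x_i))$ for standard rationals $0<x_i<1-s$. Then
$$
\dl(\gamma/\gamma'aC)\le\dl(\gamma/aC)-(x_1+\cdots+x_e).
$$
\end{prop}

\begin{proof}
We may assume that $e\ge1$, that $x_1\ge\cdots\ge x_e$, and that $I(s)\in C$. Then $\dl(\gamma/aC)=\dl(\gamma/C)$ by \eqref{sym}. Fix a standard rational $0<\eps<x_e$. Take a set $X\subset\Gamma$, definable over $C$, with $\gamma\in X$ and $|X|\le n^{\dl(\gamma/C)+\eps}$. Choose a standard integer $E$ with $C_d\le E^\eps$ and $dE+1\le R:=E^{1+\eps}$. Put
$$
k_i=\lfloor(x_i-\eps)\log_Rn\rfloor,\qquad t_k=|\{i\mid k_i\ge k\}|\quad(1\le k\le k_1),
$$
so that $\sum_kt_k=\sum_ik_i$.

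We build a rooted tree of depth $k_1$, definably over $C$. Each node $v$ carries a set $X_v\subset X$, and the root carries $X$. At a node $v$ of depth $k-1$, apply Theorem~\ref{thm:guth} to $X_v$ with $t=t_k$, and call the resulting polynomial $\Psi_v$. The children of $v$ are the components of $\{\Psi_v\ne0\}$. Every $h\in\PP_d$ \emph{visits} the root, and it visits a child of $v$ if it visits $v$ and its $t_k$-lift meets that child. The set carried by a node consists of the elements of $X$ that visit it. Every node $v$ of depth $k_1$ then satisfies
\begin{equation}\label{leaf}
|X_v|\le|X|\,E^{-(1-\eps)\sum_kt_k}\lesssim|X|\,n^{-\frac{1-\eps}{1+\eps}\sum_i(x_i-\eps)}.
\end{equation}

A lift meets at most $dE+1$ children of any node, so each $h$ visits at most $R^k$ nodes of depth $k$. Let $Z_i(h)$ be the union of the sets $Z(\Psi_v,h)$ over the nodes $v$ of depth less than $k_i$ that $h$ visits. This set is definable over $hC$, and its size is $O(n^{x_i-\eps})$. By Lemma~\ref{lem:far}(i),
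\begin{equation}\label{avoid}
\dist\big(a,Z_i(\gamma)\cup Z_i(\gamma')\big)>K\ell(I(s+x_i))\qquad\text{for all $i$ and all standard $K$.}
\end{equation}

We now descend from the root through nodes visited by both $\gamma$ and $\gamma'$. Suppose that we have reached such a node $v$ of depth $k-1$, and put $t=t_k$. The roots $\zeta_1,\ldots,\zeta_t$ are within $\sigma=\ell(I(s+x_t))$ of $a$, and $k-1<k_t$. By \eqref{avoid} with $i=t$, Lemma~\ref{lem:lens} applies to $\Psi_v$. So one child of $v$ contains both $(a,\jet_t\gamma(a))$ and $(a,\jet_t\gamma'(a))$, and we move to it.

The final node $v$ is definable over $\gamma'aC$, and $\gamma\in X_v$. The proposition follows from \eqref{leaf} on letting $\eps\to0$.
\end{proof}

\section{A differential inequality}\label{sec:diff}

Fix $\gamma\in\Gamma$ with $\dl(\gamma)=\rho$, and $a\in A$ with $\dl(a/\gamma)=1$. Then $\dl(\gamma/a)=\rho$, and $a$ is $s$-generic over $\gamma$ for every $s<1$. Let $J(b)$ be the $b$-block of $\Gamma(a)$ that contains $\gamma(a)$. Note that
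\begin{equation}\label{Jlip}
\dl(J(b')/aJ(b))\le b'-b\qquad\text{for }b\le b'.
\end{equation}

For standard rationals $0\le s<1$ and $b\ge0$, call a countable set $C$ \emph{$(s,b)$-admissible} if $a$ is $s$-generic over $\gamma C$ and $aC$ determines $J(b)$. The set $\{\gamma\}$ is always admissible. Define
$$
\cost(C)=\rho-\dl(\gamma/aC),\qquad F(s,b)=\inf\{\cost(C)\mid C\text{ is $(s,b)$-admissible}\}.
$$
Informally, $F(s,b)$ is the amount of information about $\gamma$ needed to predict the $b$-block of its value at a typical point of $I(s)$. Adjoining $I(s)$ to $C$ affects neither admissibility nor cost, and we always assume that this has been done.

\begin{lem}\label{lem:ind}
Suppose that $I(s)\in C$ and that $a$ is $s$-generic over $\gamma C$.
\begin{itemize}
\item[(i)] If $\bar a$ is a tuple of independent copies of $a$ over $\gamma C$, then its entries are distinct, and $\dl(\gamma/\bar aC)=\dl(\gamma/aC)=\dl(\gamma/C)$.
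\item[(ii)] If $C$ is $(s,b)$-admissible and $\bar\gamma$ is a tuple of independent copies of $\gamma$ over $aJ(b)C$, then $a$ is $s$-generic over $\bar\gamma C$.
\end{itemize}
\end{lem}

\begin{proof}
Let $M$ be the length of the tuple. In (i), the entries are distinct because $1-s>0$, and $\dl(\bar a/\gamma C)=M(1-s)\ge\dl(\bar a/C)$. Apply \eqref{sym}, to $\bar a$ and also to $a$ alone. In (ii), we have $\dl(\bar\gamma/aC)=M\dl(\gamma/aC)=M\dl(\gamma/C)\ge\dl(\bar\gamma/C)$, and \eqref{sym} applies again.
\end{proof}

\begin{lem}\label{lem:F}
The function $F$ is nonincreasing in $s$ and nondecreasing in $b$. Moreover, $F(s,0)=0$, $F(s,b)=\rho$ for $b>\beta$, and
$$
F(s,b')-F(s,b)\le2(d+1)(b'-b)\qquad\text{for }b\le b'.
$$
\end{lem}

\begin{proof}
Monotonicity and $F(s,0)=0$ follow from the definition. If $b>\beta$, then $J(b)=\{\gamma(a)\}$. In this case let $C$ be admissible, and let $\bar a$ consist of $d+1$ independent copies of $a$ over $\gamma C$. Then $\bar aC$ determines $d+1$ values of $\gamma$, and hence $\gamma$ itself. By Lemma~\ref{lem:ind}(i), $\cost(C)=\rho$.

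For the last assertion, suppose that $I(s)\in C$, that $a$ is $s$-generic over $\gamma C$, and that $\dl(J(b')/aC)\le\theta$. We find $C'\supset C$ such that $a$ is $s$-generic over $\gamma C'$ and
\begin{equation}\label{halve}
\dl(J(b')/aC')\le\theta/2,\qquad\cost(C')\le\cost(C)+(d+1)\theta .
\end{equation}
Let $\bar a=(a_1,\ldots,a_M)$ consist of $M=2d+2$ independent copies of $a$ over $\gamma C$. Let $J^i$ be the $b'$-block of $\Gamma(a_i)$ containing $\gamma(a_i)$. For any $\theta'>\theta$, each $J^i$ lies in a family of at most $n^{\theta'}$ such blocks, definable over $a_iC$. Consider the hyperplanes $\{h\in\PP_d\mid h(a_i)=y\}$, where $i\le M$ and $y$ is an endpoint of a block in the $i$-th family. Their arrangement has $O(n^{(d+1)\theta'})$ faces, and the face containing $\gamma$ specifies every $J^i$. Hence $\dl(J^1\cdots J^M/\bar aC)\le(d+1)\theta$.

By (D1), some $i$ satisfies $\dl(J^i/J^1\cdots J^{i-1}\bar aC)\le\theta/2$. Consider the set
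$$
C\cup\{a_l\mid l\ne i\}\cup\{J^l\mid l<i\}.
$$
The point $a_i$ is $s$-generic over this set together with $\gamma$, because $J^l$ is definable over $\gamma a_l$. By Lemma~\ref{lem:ind}(i), the set satisfies \eqref{halve} with $a_i$ in place of $a$. Now (D3) provides $C'$.

Start with an $(s,b)$-admissible $C$ and with $\theta=b'-b$, as \eqref{Jlip} allows. Repeat the step countably many times and take the union. By (D1), the union is $(s,b')$-admissible, and its cost is at most $\cost(C)+2(d+1)(b'-b)$.
\end{proof}

Extend $F$ to standard real $b\ge0$ by continuity. Then extend it to standard real $s\in[0,1)$ by taking the infimum of $F(s',b)$ over rationals $s'\le s$. This gives an ordinary real function, and Lemma~\ref{lem:F} remains true for it. The rest of the section proves the following.

\begin{prop}\label{prop:diff}
Suppose that $F$ is differentiable at a point of $(0,1)\times(0,\infty)$, and put $p=\partial F/\partial b$ and $q=-\partial F/\partial s$ at that point. Then $jp-q\le\psi_d(j)$ for every integer $j\ge0$.
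\end{prop}

\begin{proof}
Since $q\ge0$ and $\psi_d(j)\ge j$, we may assume that $j\ge1$ and $p>1$. Fix a standard $\eps\in(0,1)$ and a standard integer $H$ with
\begin{equation}\label{H}
(1-1/p)H\ge p+q+3+(d+2)/\eps .
\end{equation}
Let $U$ be a standard positive integer, and put
$$
T=\lceil(1+\eps)(U+H)\rceil,\qquad N=T+H .
$$
Take a small standard rational $\eta>0$ and a rational point $(s_0,b_0)$ within $\eta$ of the given point. Put $s_i=s_0+i\eta$ and $b_k=b_0+k\eta$. If $\eta$ is small enough, then for all integers $|i|,|k|\le10jN$ we have $0<s_i<1$, $b_k>0$, and
\begin{equation}\label{linear}
\big|F(s_i,b_k)-F_0-(pk-qi)\eta\big|<\eta/4,
\end{equation}
where $F_0$ does not depend on $i,k$. All indices used below lie well inside this range. Write
$$
I_i=I(s_i),\qquad J_k=J(b_k),\qquad w_k=\ell(J_k).
$$

We first replace the lengths $w_k$ by numbers that do not depend on the position of $a$ inside $I_0$.

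\begin{clm}\label{clm:W}
For each $k$ there is a number $W_k$ with $0<w_{k+1}\le W_k\le2w_k$ that is determined by $J_k$ and is also determined by $\gamma I_0$.
\end{clm}

\begin{proof}
By \eqref{linear}, some $(s_{-1},b_k)$-admissible set $C$ has cost less than $F(s_{-1},b_{k+1})$. So $aC$ determines $J_k$ but not $J_{k+1}$. In particular $w_k>0$, and likewise $w_{k+1}>0$.

Let $\bar\gamma=(\gamma_1,\gamma_2,\gamma_3)$ be independent copies of $\gamma$ over $aJ_kC$. By Lemma~\ref{lem:common}, their values at $a$ lie in three different $b_{k+1}$-blocks inside $J_k$. Number them so that $\gamma_1(a)<\gamma_2(a)<\gamma_3(a)$. By (D3), we may assume that $\gamma_2=\gamma$. Then $g=\gamma_3-\gamma_1$ satisfies $w_{k+1}\le g(a)\le w_k$. By Lemma~\ref{lem:ind}(ii), $a$ is $s_{-1}$-generic over $\bar\gamma$, so Lemma~\ref{lem:far}(ii) gives
$$
w_{k+1}\le\|g\|_{I_0}\le2w_k .
$$

Let $S$ consist of the lengths of the blocks of all the sets $\Gamma(a')$, $a'\in A$, after any number of halving rounds, together with the doubles of these lengths. Then $|S|\lesssim n^{1+\beta}$. Lemma~\ref{lem:sep} gives $W_k\in[w_{k+1},2w_k]$ that is determined by $2w_k$ and also by $\|g\|_{I_0}$. So it is determined by $J_k$ and also by $\bar\gamma I_0$. The latter implies
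$$
\dl(a/W_k\gamma I_0)\ge\dl(a/\bar\gamma I_0)=1-s_0=\dl(a/\gamma I_0).
$$
By \eqref{sym}, $\dl(W_k/\gamma I_0)=\dl(W_k/\gamma a)=0$.
\end{proof}

We use these numbers to describe nearly optimal admissible sets. For $i\ge0$, compose $\gamma$ with the increasing affine map of $[0,1]$ onto $I_i$, and round each coefficient of the result down to a multiple of $W_k$. Let $Q_{i,k}$ be the triple consisting of $I_i$, $W_k$ and the rounded polynomial. Since all norms on $\PP_d$ are equivalent, we have:
\begin{itemize}
\item[(Q1)] If $\gamma'$ is a copy of $\gamma$ over $Q_{i,k}$, then $\|\gamma-\gamma'\|_{I_i}\lesssim W_k$.
\item[(Q2)] If $\gamma'\in\PP_d$ and $\|\gamma-\gamma'\|_{I_i}\lesssim W_k$, then $\gamma'I_iW_k$ determines $Q_{i,k}$. In particular, $\gamma I_i$ determines $Q_{i,k}$.
\end{itemize}

\begin{clm}\label{clm:Q}
The set $\{Q_{i,k}\}$ is $(s_i,b_k)$-admissible, its cost is $\dl(Q_{i,k}/a)$, and
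$$
F(s_i,b_k)\le\dl(Q_{i,k}/a)\le F(s_{i-1},b_{k+1}).
$$
\end{clm}

\begin{proof}
Since $\gamma I_i$ determines $Q_{i,k}$, the point $a$ is $s_i$-generic over $\gamma Q_{i,k}$, and (D1) gives the formula for the cost. The pair $aQ_{i,k}$ confines $\gamma(a)$ to an interval of length $O(W_k)$. Such an interval meets only $O(1)$ of the $b_k$-blocks of $\Gamma(a)$ that have length at least $W_k/2$, and $J_k$ is one of them. This proves admissibility, and with it the first inequality.

Let $C$ be $(s_{i-1},b_{k+1})$-admissible, and let $\gamma'$ be an independent copy of $\gamma$ over $aJ_{k+1}C$. By Lemmas~\ref{lem:ind}(ii) and~\ref{lem:far}(ii),
$$
\|\gamma-\gamma'\|_{I_i}\le2|\gamma(a)-\gamma'(a)|\le2w_{k+1}\le2W_k .
$$
The pair $aJ_{k+1}$ determines $I_i$ and $W_k$. So, by (Q2) and Lemma~\ref{lem:common}, $Q_{i,k}$ is determined by $aJ_{k+1}C$, and hence by $aC$. Thus $\cost(\{Q_{i,k}\})\le\cost(C)$, which gives the second inequality.
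\end{proof}

Put $\tau=\ell(I_N)/\ell(I_0)$. The next claim says that the blocks of $\Gamma(a)$ shrink essentially no faster than those of $A$. It is here that $p>1$ is essential.

\begin{clm}\label{clm:shrink}
We have $\tau w_k\lesssim w_{k+U}$ for $0\le k<jU$.
\end{clm}

\begin{proof}
Put $\lambda=\tau^{-1/T}\ge1$. There is an index $0\le i<T$ such that
\begin{equation}\label{frost}
\ell(I_{i+x})\ge\lambda^{-x}\ell(I_i)\qquad\text{for }x=1,\ldots,H+1 .
\end{equation}
Otherwise we could start at $0$ and advance by steps that violate \eqref{frost}, until we reach an index $i'\in[T,N]$. This would give $\ell(I_{i'})<\lambda^{-T}\ell(I_0)=\ell(I_N)$, which is impossible. Fix an index $i$ as in \eqref{frost}.

We will show that for every $1\le k\le(j+1)U$ there is $k'$ with
\begin{equation}\label{step}
k-H\le k'<k\qquad\text{and}\qquad w_{k'}\le2^d\lambda^{(1+\eps)(k-k')}w_k .
\end{equation}
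This suffices. Indeed, given $k$ as in the claim, apply \eqref{step} repeatedly, starting from $k+U$, until the index falls in $(k-H,k]$. Since the lengths $w_k$ are nonincreasing, we get
$$
w_k\le2^{dU}\lambda^{(1+\eps)(U+H)}w_{k+U}\le2^{dU}\tau^{-1}w_{k+U}.
$$

To prove \eqref{step}, put $l=k-H$ and $D=(a,J_k,Q_{i,l},W_l,\ldots,W_k)$. Note that $aJ_k$ determines $W_l,\ldots,W_k$. Let $\gamma'$ be an independent copy of $\gamma$ over $D$, and put $g=\gamma-\gamma'$. Then $|g(a)|\le w_k$. Let $m$ be the largest integer in $[l,k]$ with $\|g\|_{I_i}\lesssim W_m$; it exists by (Q1). By (Q2) and Lemma~\ref{lem:common}, $D$ determines $Q_{i,m}$. Since $aQ_{i,l}$ determines $J_l$, \eqref{Jlip} gives
$$
\dl(Q_{i,m}/a)\le\dl(D/a)\le\dl(Q_{i,l}/a)+H\eta .
$$
By Claim~\ref{clm:Q} and \eqref{linear}, this implies $p(m-l)\le H+p+q+1$. Then \eqref{H} gives
\begin{equation}\label{gap}
k-m-2\ge(d+2)/\eps .
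\end{equation}
In particular $m<k$, so the maximality of $m$ yields
\begin{equation}\label{big}
\|g\|_{I_i}>W_{m+1}\ge w_{m+2}.
\end{equation}

Next we show that the roots of $g$ are not too close to $a$. Let $C=\{Q_{i,l},Q_{i,m}\}$. As $\gamma'$ is a copy of $\gamma$ over $D$, the point $a$ is $s_i$-generic over $\gamma'$, and $\gamma'I_i$ determines $W_l$ and $W_m$. By (Q2), each of $\gamma I_i$ and $\gamma'I_i$ determines $C$. Hence $a$ is $s_i$-generic over $\gamma C$ and over $\gamma'C$. Moreover, $D$ and $aJ_kC$ determine each other, and $aC$ determines $J_m$. Therefore
\begin{equation}\label{info}
\dl(\gamma/\gamma'aC)\ge\dl(\gamma/\gamma'D)=\dl(\gamma/D)=\dl(\gamma/aJ_kC)\ge\dl(\gamma/aC)-(k-m)\eta .
\end{equation}
For each root $\zeta$ of $g$, let $x_\zeta$ be the largest integer $x\in[1,H+1]$ with $|\zeta-a|\le\ell(I_{i+x})$, and put $x_\zeta=0$ if there is none. Apply Proposition~\ref{prop:tan} to the nonzero numbers $x_\zeta\eta$ and compare with \eqref{info}. This gives $\sum_\zeta x_\zeta\le k-m\le H$, with roots counted with multiplicity. In particular each $x_\zeta$ is at most $H$, so by \eqref{frost},
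$$
|\zeta-a|>\ell(I_{i+x_\zeta+1})\ge\lambda^{-x_\zeta-1}\ell(I_i).
$$
Now \eqref{big} and \eqref{roots} give $w_{m+2}\le2^d\lambda^{k-m+d}w_k$. By \eqref{gap}, $k-m+d\le(1+\eps)(k-m-2)$. So \eqref{step} holds with $k'=m+2$.
\end{proof}

We finish by using interpolation to build a cheap $(s_N,b_{jU})$-admissible set. Put $t=\min\{j,d+1\}$. Let $a_0,\ldots,a_t$ be independent copies of $a$ over $\gamma I_NQ_{0,0}W_{jU}$. Since $\gamma I_N$ determines the other two parameters, each $a_i$ is $s_N$-generic over these parameters and the remaining copies. The copies are distinct points of $I_N\subset I_0$, and we order them as in Lemma~\ref{lem:interp}.

Let $J_k^{(i)}$ be the $b_k$-block of $\Gamma(a_i)$ containing $\gamma(a_i)$, and let $w^{(i)}_k$ be its length. The inequalities of Claim~\ref{clm:shrink}, and those of Claim~\ref{clm:W} for $k=0$ and $k=jU$, pass to the copies. Hence, for all $i,l\le t$,
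\begin{equation}\label{compare}
\tau^iW_0\le2\tau^iw_0^{(i)}\lesssim w^{(i)}_{iU},\qquad
0<w^{(l)}_{jU+1}\le W_{jU}\le2w^{(i)}_{jU}\le2w^{(i)}_{iU}.
\end{equation}
For $0\le i\le t$, put
$$
D_i=\{I_N,Q_{0,0},a_0,\ldots,a_t\}\cup\{J^{(l)}_{jU+1}\mid l<i\}.
$$

\begin{clm}\label{clm:predict}
For $i<t$, the set $D_i$ determines $J^{(i)}_{iU}$. The set $D_t$ determines $J^{(t)}_{jU}$.
\end{clm}

\begin{proof}
Fix $i\le t$, and let $J$ be the block in question. Let $\gamma'$ be an independent copy of $\gamma$ over $D_i$. By (Q1) and Lemma~\ref{lem:interp},
$$
|\gamma(a_i)-\gamma'(a_i)|\lesssim\theta:=\tau^iW_0+\sum_{l<i}w^{(l)}_{jU+1},
$$
where the first term of $\theta$ is omitted if $i=d+1$. The number $\theta$ is positive and definable over $D_i$. If $i\le d$ then $J=J^{(i)}_{iU}$, and if $i=d+1$ then $J=J^{(i)}_{jU}$. In both cases \eqref{compare} gives $\theta\lesssim\ell(J)$.

So $J$ has length $\Omega(\theta)$ and lies at distance $O(\theta)$ from $\gamma'(a_i)$. Only $O(1)$ blocks of $\Gamma(a_i)$ at the level of $J$ have these two properties. Thus $\gamma'D_i$ determines $J$. So does $\gamma D_i$, and Lemma~\ref{lem:common} applies.
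\end{proof}

By Lemma~\ref{lem:ind}(i) and Claim~\ref{clm:Q},
$$
\dl(\gamma/D_0)=\dl(\gamma/aQ_{0,0})\ge\rho-F(s_{-1},b_1).
$$
By Claim~\ref{clm:predict} and \eqref{Jlip}, passing from $D_i$ to $D_{i+1}$ lowers the dimension of $\gamma$ by at most $((j-i)U+1)\eta$. Since $\sum_{i<t}(j-i)=\psi_d(j)$, we obtain
$$
\rho-\dl(\gamma/D_t)\le F(s_{-1},b_1)+(U\psi_d(j)+t)\eta .
$$
The set $D_t\setminus\{a_t\}$ is $(s_N,b_{jU})$-admissible with $a_t$ in place of $a$, and the left-hand side is its cost. By (D3), the left-hand side is therefore at least $F(s_N,b_{jU})$. Using \eqref{linear}, we conclude that
$$
pjU-qN\le U\psi_d(j)+t+p+q+1 .
$$
Divide by $U$ and let $U\to\infty$, so that $N/U\to1+\eps$. Then let $\eps\to0$. This proves Proposition~\ref{prop:diff}.
\end{proof}

\section{Proof of Theorems~\ref{thm:count} and~\ref{mainthm}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
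We have to prove \eqref{goal}. By Proposition~\ref{prop:lac}, we may assume that $A$ is not lacunary. Let $F$ be the function from Section~\ref{sec:diff}. A real function of several variables that is nondecreasing in each variable is differentiable almost everywhere~\cite{ChaCro}. This applies to $F$ after changing the sign of $s$. Since $\psi_d$ is affine between consecutive integers, Proposition~\ref{prop:diff} gives
$$
\frac{\partial F}{\partial s}+\beta\,\frac{\partial F}{\partial b}\le\psi_d(\beta)
$$
at every point of differentiability. By Fubini's theorem, for almost every $c>0$ the function $\chi(s)=F(s,c+\beta s)$ has derivative at most $\psi_d(\beta)$ almost everywhere on $(0,1)$.

By Lemma~\ref{lem:F}, the function $\chi(s)-2(d+1)\beta s$ is nonincreasing. So the increment of $\chi$ over $(0,1)$ is at most the integral of its derivative. The same lemma gives $\chi(s)=\rho$ for $s$ near $1$, and $\chi(0^+)\le2(d+1)c$. Hence
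$$
\rho\le2(d+1)c+\psi_d(\beta).
$$
Letting $c\to0$ proves \eqref{goal}.
\end{proof}

From here on, all sets are ordinary finite sets.

\begin{cor}\label{cor}
Let $d,r\ge1$ and $c,\eps>0$, and let $n$ be large enough in terms of these. If $A\subset\RR$ has $n$ elements and $\Gamma\subset\PP_d$ has at least $cn^r$ elements, then $|\Gamma(a)|>n^{\phi(r)-\eps}$ for some $a\in A$.
\end{cor}

\begin{proof}
We may assume that $\beta=\phi(r)-\eps$ is positive. Let $t\ge1$ be the number of positive terms in the sum defining $\psi_d(\beta)$. By the definition of $\phi$,
$$
\psi_d(\beta)=t\beta-\frac{t(t-1)}2\le r-t\eps\le r-\eps .
$$
If $|\Gamma(a)|\le n^\beta$ for all $a\in A$, then Theorem~\ref{thm:count} gives $|\Gamma|=O(n^{r-\eps/2})$. This is false for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Put $d=\deg(f)$, so that $r\le d+1$. We may assume that $n$ is large in terms of $d$ and $\eps$. Let
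$$
\Gamma=\{f(x,a_2,\ldots,a_k)\mid a_i\in A_i\}\subset\PP_d .
$$
We bound $|\Gamma|$ from below as in~\cite{JahRaz}. Some $r\times r$ minor $M$ of the matrix $(\partial\alpha_i/\partial x_j)$ is a nonzero polynomial, of degree at most $rd$. Say that it involves the coefficients $\alpha_{i_1},\ldots,\alpha_{i_r}$ and the variables $x_2,\ldots,x_{r+1}$. By the Schwartz--Zippel lemma, $M$ vanishes on at most $rdn^{k-2}$ points of $A_2\times\cdots\times A_k$. So we can fix values of $x_{r+2},\ldots,x_k$ in their sets such that $M\ne0$ on at least $n^r/2$ points of $A_2\times\cdots\times A_{r+1}$.

Those of these points that produce a given element of $\Gamma$ are nonsingular solutions of one system $\alpha_{i_1}=c_1,\ldots,\alpha_{i_r}=c_r$ in $r$ unknowns. By B\'ezout's theorem there are at most $d^r$ of them. Hence $|\Gamma|\ge n^r/(2d^r)$. Since $\Gamma(a)=f(\{a\},A_2,\ldots,A_k)$, the theorem follows from Corollary~\ref{cor} with $A=A_1$.
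\end{proof}

\section{Volumes of simplices on the moment curve}\label{sec:app}

\begin{proof}[Proof of Theorem~\ref{thm:app}]
Let $A$ be the set of first coordinates of the points of $P$. For $a_1<\cdots<a_d$ in $A$, consider the polynomial
$$
\gamma(x)=\frac1{d!}\prod_{1\le i<j\le d}(a_j-a_i)\prod_{i=1}^d(x-a_i).
$$
These polynomials have different sets of roots, so they form a family $\Gamma\subset\PP_d$ of size $\binom nd$. Let $a\in A\setminus\{a_1,\ldots,a_d\}$. By Vandermonde's formula, $|\gamma(a)|$ is the volume of the simplex whose vertices have parameters $a_1,\ldots,a_d,a$. Hence $|\Gamma(a)|\le2|\Delta(P)|+1$ for every $a\in A$. Corollary~\ref{cor} with $r=d$ gives the theorem for large $n$, and for bounded $n>d$ it is trivial.
\end{proof}

\end{document}
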